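\documentclass[conference,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{construction}{Construction}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\M}{{\mathcal M}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cyc}{{\rm cyc}}
\newcommand{\wt}{{\rm wt}}
\newcommand{\der}[1]{\xRightarrow[#1]{*}}

\begin{document}

\title{Undecidability and Hardness of Confusability\\ under Tandem Repeats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A tandem duplication replaces a segment $v$ of a word by $vv$.
Two words are ${\le}k$-confusable if duplications of length at most $k$ can turn them into the same word.
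Chee, Chrisnata, Kiah and Nguyen (2017) decided confusability in linear time for $k=3$ and conjectured that it is undecidable for larger $k$.

We prove undecidability for a channel that differs from theirs in $O(k)$ segments.
For every $k\ge 50$, over an alphabet of $\lfloor k/2\rfloor$ symbols, we give a set of $O(k)$ words of length exactly $k$
such that confusability is undecidable when all other segments of length at most $k$ may be duplicated.
The conjecture itself, in which no segment is excluded, is not settled here.

For the channel with no excluded segment, we prove that confusability is NP-hard over four symbols when $k$ is part of the input.
For every constant $c$, it is NP-hard even to tell ${\le}k$-confusable pairs from pairs that are not ${\le}ck$-confusable.
\end{abstract}

\section{Introduction}

Data written into the DNA of a living organism mutates as the organism reproduces.
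One common mutation is the {\em tandem duplication}, which copies a segment next to itself,
as when {\tt GCATG} becomes {\tt GCATCATG}.
This operation has been studied from three directions that concern us.

\begin{itemize}
\item {\bf Formal languages}:
The words generated from a seed by duplications of length at most $k$ form a context-free language \cite{Leupold}.
The language is regular for $k\le3$ \cite{Jain2}, and need not be regular for $k\ge4$ \cite{Leupold}.
\item {\bf Computational complexity}:
Lafond {\em et al.} \cite{Lafond} proved that it is NP-hard to find the least number of duplications that turn one word into another.
Cicalese and Pilati \cite{Cicalese} extended this to alphabets of five symbols.
\item {\bf Codes correcting tandem duplications}:
Jain {\em et al.} \cite{Jain} introduced codes that correct any number of duplications of length at most $k$.
They found optimal codes for $k\le2$, and Kova\v{c}evi\'c \cite{Kovacevic} determined the optimal rate for $k=3$.
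\end{itemize}

A set of words is such a code exactly when no two of them are {\em confusable}, that is, able to evolve into the same word.
Chee {\em et al.} \cite{Chee} asked how hard it is to test this.
No limit is placed on the number of duplications, so it is not clear that any algorithm exists, and they conjectured that none does for $k\ge4$.

In this paper we give two lower bounds.
The first shows that confusability becomes undecidable for large $k$ once a few segments of length $k$ are excluded.
The second shows that the original problem is NP-hard over the DNA alphabet.
We fix notation and then state both precisely.

\section{Preliminaries}

Let $\Sigma_q$ be an alphabet of $q$ symbols.
We write $\Sigma_q^k$ and $\Sigma_q^{\le k}$ for the words of length $k$ and of length at most $k$.
A {\em factor} is a block of consecutive symbols.
A {\em square} is a nonempty word $vv$, and its {\em period} is $|v|$.
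The {\em rotations} of a word $w$ are the words $sp$ with $w=ps$.

{\em Duplicating} the segment $v$ turns $pvs$ into $pvvs$.
For a set $\M$ of words, we write $x\der{\M}z$ if $z$ is obtained from $x$ by zero or more duplications of segments in $\M$.
We then call $z$ a {\em descendant} of $x$, and $x$ an {\em ancestor} of $z$.
When $\M=\Sigma_q^{\le k}$, we write ${\le}k$ in place of $\M$.

\begin{example}[Jain {\em et al.} \cite{Jain}]\label{ex:roots}
The word $abcbabcbc$ has exactly four ancestors: itself, $abcbc$, $abc$ and $abcbabc$.
Each of them yields it by duplications of length at most four.
The last two contain no square, so they have no common ancestor.
\end{example}

\subsection{Problem Formulation}

\begin{definition}[Confusability]
Words $x$ and $y$ are $\M$-{\em confusable} if $x\der{\M}z$ and $y\der{\M}z$ for some word $z$.
\end{definition}

The problem posed in \cite{Chee} is the following.
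\vspace{2mm}

\hspace{35mm}{\sc Confusability Problem}

\hspace{35mm}{\bf Instance}: $x,y\in\Sigma_q^*$ and a bound $k$

\hspace{35mm}{\bf Question}: Do $x$ and $y$ have a common ${\le}k$-descendant?

\subsection{Previous Work}

\noindent{\bf Confusability}.
For duplications of one fixed length, and for $k\le2$, Jain {\em et al.} \cite{Jain} showed that it suffices to compare the roots of $x$ and $y$.
Chee {\em et al.} \cite{Chee} gave a linear-time algorithm for $k=3$.
Their conjecture for $k\ge4$ was prompted by the undecidability of disjointness for general context-free languages.
The hardness results in \cite{Lafond,Cicalese} concern the number of duplications, which confusability does not count.
We know of no earlier published lower bound for confusability.

\vspace{2mm}
\noindent{\bf Tools}. We use four known results.
Write $u\sim v$ if $u$ can be turned into $v$ by duplications and inverse duplications of any lengths, and let $[u]$ be the class of $u$.
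The first result goes back to the work of Green and Rees on idempotent semigroups.
It is checked by inspecting a single duplication.

\begin{proposition}[Green and Rees \cite{GreenRees}]\label{prop:band}
Let $u\sim v$. Then $u$ and $v$ contain the same symbols, and have the same first symbol and the same last symbol.
For each symbol $a$ in $u$, their prefixes before the first $a$ are equivalent, and so are their suffixes after the last $a$.
\end{proposition}

Hence equivalent words have the same order of first occurrences, the same order of last occurrences, and the same symbol just before the first $a$.

\begin{proposition}[Collins \cite{Collins}]\label{prop:collins}
There is a group $G$ with undecidable word problem that is presented by ten generators and by relators of total length less than $500$,
where every generator occurs in a relator.
\end{proposition}

\begin{proposition}[Brandenburg \cite{Brandenburg}]\label{prop:brand}
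There is a morphism $g:\Sigma_6^*\to\Sigma_3^*$ that maps each symbol to a word of length $22$ and maps square-free words to square-free words.
\end{proposition}

\begin{proposition}[Wrochna and \v{Z}ivn\'y \cite{WZ}]\label{prop:colour}
For every $K\ge4$, it is NP-hard to distinguish $K$-colourable graphs from graphs that cannot be coloured with $\binom{K}{\lfloor K/2\rfloor}-1$ colours.
\end{proposition}

\subsection{Our Contributions}

\noindent{\bf Undecidability}. In Section \ref{sec:undec} we prove our main result.

\begin{theorem}\label{thm:undec}
Let $k\ge50$ and $q=\lfloor k/2\rfloor$.
There are a set $\F\subseteq\Sigma_q^k$ with $|\F|\le 53!\,k$ and a word $y$ with the following property.
For $\M=\Sigma_q^{\le k}\setminus\F$, it is undecidable whether a given word $x$ is $\M$-confusable with $y$.
\end{theorem}

Thus a channel with undecidable confusability lies between the ${\le}(k-1)$ and ${\le}k$ channels.
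It excludes $O(k)$ of the $q^k$ segments of length $k$, namely the rotations of a bounded number of words.

\vspace{2mm}
\noindent{\bf Hardness}. In Section \ref{sec:np} we treat the {\sc Confusability Problem} itself.

\begin{theorem}\label{thm:np}
Fix an integer $c\ge1$.
Given $x,y\in\Sigma_4^*$ and $k$ in unary, it is NP-hard to distinguish the case that $x$ and $y$ are ${\le}k$-confusable
from the case that they are not ${\le}ck$-confusable.
\end{theorem}

Repeating the last symbol of a word does not affect confusability, so we may assume $|x|=|y|$.
It is therefore coNP-hard to verify a tandem-duplication code with only two codewords.

\section{Undecidability with Few Excluded Segments}\label{sec:undec}

We first attach to each word a sequence that duplications change in a controlled way.
It is a variant of the characteristic sequence that Ka\v{d}ourek and Pol\'ak \cite{KP} used for free completely regular semigroups.
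Throughout this section $q\ge2$.

\begin{definition}
A word is {\em full} if it contains all $q$ symbols.
A {\em bridge} in $z$ is an occurrence of a factor $tUt$, where $t$ is a symbol and $U$ contains every symbol except $t$, and does not contain $t$.
Its {\em type} is $(t,[U])$.
Let $\beta(z)$ be the sequence of types of the bridges in $z$, ordered by their right ends.
For full $u$, define the sequence $\cyc(u)$ by $\beta(uu)=\beta(u)\,\cyc(u)$.
\end{definition}

\begin{example}
Over $\{0,1,2\}$, the sequence $\beta(0120210)$ is $(0,[12]),\,(1,[202]),\,(0,[21])$.
\end{example}

The sequence $\cyc(u)$ lists the bridges of $u$ written on a circle, and rotating $u$ rotates $\cyc(u)$.
Call a symbol a {\em singleton} of $u$ if it occurs exactly once.
A singleton $t$ contributes exactly one bridge $tUt$ to $\cyc(u)$, and $Ut$ is then a rotation of $u$.
Every other bridge $tUt$ on the circle has $|Ut|<|u|$.

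\begin{lemma}\label{lem:beta}
If $u$ is not full, then $\beta(puus)=\beta(pus)$.
If $u$ is full, then $\beta(puus)$ is obtained from $\beta(pus)$ by inserting $\cyc(u)$.
\end{lemma}

\begin{proof}
Define the {\em state} of a word $w$ to be $[w]$ if $w$ is not full, and to be $(t,[U])$ if $tU$ is the shortest full suffix of $w$.
By Proposition \ref{prop:band}, the state of $wa$ is determined by the state of $w$ and the symbol $a$.
A bridge ends at the last symbol of $wa$ exactly when the state of $w$ has the form $(a,[U])$, and this state is then its type.
So if $pu$ and $puu$ have the same state, the bridges ending in $s$ have the same types in both words.

Suppose that $u$ is full. Then $pu$ and $puu$ both have the state of $u$.
The bridges ending in the second copy of $u$ lie inside $uu$, so their types form $\cyc(u)$.

Suppose that $u$ is not full.
If $pu$ is not full, then $[pu]=[puu]$.
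Otherwise the shortest full suffixes of $pu$ and $puu$ have the forms $tVu$ and $tVuu$, and again the states agree.
A bridge ending in the second copy of $u$ would lie inside $uu$, which is not full, so there is none.
\end{proof}

For a type $\theta=(t,[U])$, set $\cyc(\theta)=\cyc(Ut)$.
This does not depend on the choice of $U$, by the first part of Lemma \ref{lem:beta}.
Note that $\theta$ is an entry of $\cyc(\theta)$.
Call two types {\em linked} if their sequences $\cyc$ are rotations of each other.
This is an equivalence relation.
The {\em rank} of $\theta$ is the least length $|Ut|$ such that $(t,[U])$ is linked to $\theta$.

Given a map $\varphi$ from types to a group, we extend it to sequences by multiplying in order.
The next lemma shows that all segments with a singleton can be made harmless.

\begin{lemma}\label{lem:extend}
Let $\Delta$ be a set of types, each linked to some type outside $\Delta$.
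Every map from $\Delta$ to a group extends to a map $\varphi$ on all types such that
\begin{enumerate}[(i)]
\item $\varphi(\cyc(u))=1$ for every full word $u$ that has a singleton;
\item if $\theta\notin\Delta$ and $\varphi(\theta)\ne1$, then $\cyc(\theta)$ has an entry $\theta'$ with $\varphi(\theta')\ne1$
that lies in $\Delta$ or has smaller rank than $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat the classes of linked types in order of rank.
Fix a class, and let $w=Ut$ attain its rank.
The entries of $\cyc(w)$ that come from singletons belong to the class.
All other entries have shorter representatives, and hence smaller rank.
Each member $\theta$ of the class occurs in $\cyc(\theta)$, and so in $\cyc(w)$.
It therefore comes from a singleton of $w$ and occurs exactly once.

Choose a member $\theta_0\notin\Delta$, and give the value $1$ to all other members outside $\Delta$.
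Every entry of $\cyc(w)$ except $\theta_0$ now has a value, so we can define $\varphi(\theta_0)$ to make $\varphi(\cyc(w))=1$.
This gives (ii).
If $u$ is full and has a singleton, then $\cyc(u)$ is a rotation of $\cyc(\theta)$ for some $\theta$, which gives (i).
\end{proof}

\subsection{Strategy behind the Reduction}

We encode a simplicial complex so that its edges become types and its triangles become segments of length $k$.
Duplicating such a segment will insert a triangle into a walk.

Let $G$ be as in Proposition \ref{prop:collins}, and let $\cL$ be the second barycentric subdivision of its presentation complex.
Then $\cL$ is a connected simplicial $2$-complex with fundamental group $G$, and every edge lies in a triangle.
The vertices of $\cL$ are the cells of the first subdivision.
Colour them $1,2,3$ according to dimension, so that each triangle has one vertex of each colour.
Each colour is used at most $2\cdot10+2\cdot500<7!$ times.

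We read colours modulo $3$ and direct each edge from colour $i$ to colour $i+1$.
All walks below are directed.

\begin{construction}\label{con:undec}
Write $k=48+2m$ or $k=51+2m$, according to parity. The alphabet consists of
\begin{itemize}
\item three symbols $a_1,a_2,a_3$,
\item three sets $B_1,B_2,B_3$ of seven symbols each,
\item symbols $d_1,\ldots,d_m$, and one more symbol $e$ if $k$ is odd.
\end{itemize}
For even $k$, let $e$ denote the empty word.
Let $D=d_1\cdots d_m$, let $b_i$ be a fixed ordering of $B_i$, and set
\[ s_1=b_3De,\qquad s_2=b_1De,\qquad s_3=b_2e. \]
Give the vertices $v$ of colour $i$ distinct orderings $z_v$ of $B_i$, and set $P(v)=a_iz_va_is_i$.
For a walk $\gamma=(v_0,\ldots,v_n)$ from colour $i$ to colour $j$, set
\[ x(\gamma)=a_{i-1}s_{i-1}P(v_0)P(v_1)\cdots P(v_n)\,a_{j+1}. \]
A {\em vertex word} is $x(v)$ for a single vertex $v$.
A {\em triangle word} is a rotation of $P(u)P(v)P(w)$, where $(u,v,w,u)$ goes around a triangle of $\cL$.
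\end{construction}

The alphabet has $q=\lfloor k/2\rfloor$ symbols, and triangle words have length $k$.
A vertex word is full and has length less than $k$.
Its first and last symbols are singletons, so none of its proper factors is full.

Let us find the bridges in $x(\gamma)$ by examining the gaps between consecutive equal symbols.
For a symbol of $B_i$, each gap misses $a_{i+1}$ or $a_{i+2}$.
For a symbol of $D$, each gap misses $a_1$ or $a_2$.
For $e$, each gap contains only one of $a_1,a_2,a_3$.
The gap inside $a_iz_va_i$ contains none of them.
The remaining gaps give the bridges
\begin{equation}\label{eq:bridge}
a_i\;s_iP(v)P(w)\;a_i ,
\end{equation}
one for each edge $(v,w)$ of $\gamma$, where $v$ has colour $i+1$.
In the same way, a triangle word written on a circle has exactly three bridges, one for each side of the triangle.

Let $\theta_{vw}$ be the type of \eqref{eq:bridge}, and let $\Delta$ be the set of these types over all edges of $\cL$.
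The type determines the edge, since $z_v$ is the order of first occurrences of $B_{i+1}$ and $z_w$ is the order of last occurrences of $B_{i+2}$.
Also, each symbol $b\in B_i$ is a singleton of $s_iP(v)P(w)a_i$.
So $\theta_{vw}$ is linked to a type $(b,[U])$, which lies outside $\Delta$.

Fix a base vertex $o$ and a spanning tree of $\cL$, so that each edge represents an element of $G$.
Send $\theta_{vw}$ to the element represented by $(v,w)$, and let $\varphi$ be the extension given by Lemma \ref{lem:extend}. Then
\begin{equation}\label{eq:value}
\varphi(\beta(x(\gamma)))\text{ is the homotopy class of }\gamma\text{, for every closed walk }\gamma\text{ at }o.
\end{equation}
Moreover, $\varphi(\cyc(u))=1$ for every triangle word $u$.

\subsection{The Excluded Segments}

Call a word {\em framed} if, written on a circle, it contains two disjoint copies of $D$ and, when $k$ is odd, at least three copies of $e$.
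Define
\[ \F=\{u\in\Sigma_q^k : u\text{ is full and framed, has no singleton, and is not a triangle word}\}, \]
and let $\M=\Sigma_q^{\le k}\setminus\F$.
A word of $\F$ contains every symbol other than $e$ exactly twice.
Up to rotation, it is an arrangement of two copies of $D$ and a fixed multiset of at most $51$ symbols.
Hence $|\F|\le53!\,k$.

Let $\wt(u)=\sum_a\max\{2,|u|_a\}$, where $a$ ranges over the alphabet and $|u|_a$ counts the occurrences of $a$.
A framed word has weight at least $k$.

\begin{lemma}\label{lem:frame}
Let $u$ be full with $\wt(u)\le k$.
If $\cyc(u)$ has an entry $\theta$ with $\varphi(\theta)\ne1$, then $u$ is framed.
\end{lemma}

\begin{proof}
Let $\theta$ come from the bridge $tUt$ on the circle.
Then $Ut$ is a factor of a rotation of $u$, so $\wt(Ut)\le k$.
It suffices to find the required copies of $D$ and $e$ inside $U$.

Suppose first that $\theta=\theta_{vw}\in\Delta$, so that
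\[ U\sim s_i\,a_{i+1}z_va_{i+1}\,s_{i+1}\,a_{i+2}z_wa_{i+2}\,s_{i+2}. \]
Consider three disjoint factors of $U$:
the prefix before the first $a_{i+1}$,
the factor between the first $a_{i+2}$ and the last $a_{i+1}$ before it,
and the suffix after the last $a_{i+2}$.
By Proposition \ref{prop:band}, they are equivalent to $s_i$, $s_{i+1}$ and $s_{i+2}$.
If $k$ is odd, each contains $e$.
For either parity, $\wt(Ut)\le k$ now forces every symbol other than $e$ to occur at most twice.
Two of the three factors contain all of $d_1,\ldots,d_m$, and hence contain each exactly once.
In both, the symbol before $d_{j+1}$ is $d_j$, again by Proposition \ref{prop:band}.
So both contain $D$.

For $\theta\notin\Delta$ we use induction on the rank.
By Lemma \ref{lem:extend}(ii), the previous case or the induction hypothesis applies to the word $Ut$, so $Ut$ is framed.
As $t$ is a singleton of $Ut$, it is neither $e$ nor a symbol of $D$.
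Thus the required copies lie in $U$.
\end{proof}

\begin{proposition}\label{prop:sound}
Let $\gamma$ be a closed walk at $o$.
If $x(\gamma)$ and $x(o)$ are $\M$-confusable, then $\gamma$ is null-homotopic.
\end{proposition}

\begin{proof}
We claim that $\varphi(\cyc(u))=1$ for every full $u\in\M$.
This holds for triangle words, and by Lemma \ref{lem:extend}(i) for words with a singleton.
For any other $u$ we have $\wt(u)=|u|\le k$.
If the claim failed, $u$ would be framed by Lemma \ref{lem:frame}.
Then $|u|=k$ and $u\in\F$, a contradiction.

By Lemma \ref{lem:beta}, duplicating a segment in $\M$ therefore preserves $\varphi(\beta(z))$.
The result follows from \eqref{eq:value}.
\end{proof}

\subsection{Finding a Common Descendant}

Duplications cannot be undone, and confusability is not transitive.
To prove the converse of Proposition \ref{prop:sound}, we work with a restricted family of steps that commute.

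\begin{proposition}\label{prop:complete}
Let $\gamma$ be a closed walk at $o$.
If $\gamma$ is null-homotopic, then $x(\gamma)$ and $x(o)$ are $\M$-confusable.
\end{proposition}

\begin{proof}
An {\em expansion} replaces an occurrence of a vertex word $J$ by an $\M$-descendant of $J$ that begins and ends with $J$.
Write $z\approx z'$ if sequences of expansions turn $z$ and $z'$ into the same word.
Such words are $\M$-confusable.

\vspace{1mm}
\noindent{\em The relation $\approx$ is transitive.}
Consider two expansions of one word, at occurrences $J$ and $J'$, where $J$ starts no later than $J'$.
No vertex word is a proper factor of another, so $J$ also ends no later than $J'$.
View the first expansion as an insertion just before $J$, and the second as an insertion just after $J'$.
Both occurrences survive either insertion, so the two can be made in either order with the same result.
Expansions are thus confluent, and $\approx$ is an equivalence relation.
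It is clearly preserved by adding a common prefix and suffix.

\vspace{1mm}
\noindent{\em Triangles can be inserted.}
Let $(u,v,w,u)$ go around a triangle, with $u$ of colour $i$.
Put $J=x(u)$ and $X=x(u,v,w,u)$. We show that $X\approx J$.
The word $X$ begins with $J$, and $X=CJ$ for the triangle word
\[ C=a_{i-1}s_{i-1}P(u)P(v)a_{i-1}z_w . \]
So $X$ is a factor of a power of $C$.
Since $C$ has no singleton, consecutive occurrences of a symbol in $X$ are less than $k$ apart.

We claim that for each prefix $X'$ of $X$ with $|X'|\ge|J|$, some word $X'ZJ$ is an $\M$-descendant of $J$.
For $X'=J$, duplicate $J$.
Given $X'ZJ$, let $t$ be the symbol that follows $X'$ in $X$.
As $X'$ is full, it has a suffix $tr$ that starts at its last $t$, and $|tr|<k$.
Duplicating this suffix gives $X't\,rZJ$, which proves the claim.

So $J$ has a descendant $W=XZJ$.
It begins with $C$, and hence $CW$ is also a descendant of $J$.
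Both $W$ and $CW$ begin and end with $J$.
Thus $J$ expands to $CW$, and $X=CJ$ expands to $CW$ at its final $J$.

\vspace{1mm}
\noindent{\em Conclusion.}
We have shown that $x(\gamma)\approx x(\gamma')$ whenever $\gamma'$ is obtained from $\gamma$ by inserting or deleting walks around triangles.
Modulo these moves, each edge $(u,v)$ has the two-sided inverse $(v,w,u)$, where $uvw$ is any triangle containing it.
So walks modulo these moves form the groupoid generated by the edges subject to the triangle relations.
This is the edge-path groupoid of $\cL$.
A null-homotopic $\gamma$ is therefore equivalent to the trivial walk, and $x(\gamma)\approx x(o)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:undec}]
Fix closed walks at $o$ that represent the generators of $G$ and their inverses.
They exist because a backward edge can be replaced by the other two sides of a triangle.
Given a word in the generators, concatenate the corresponding walks to obtain $\gamma$.
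By Propositions \ref{prop:sound} and \ref{prop:complete}, the word equals $1$ in $G$ if and only if $x(\gamma)$ is $\M$-confusable with $y=x(o)$.
\end{proof}

\section{Hardness of ${\le}k$-Confusability}\label{sec:np}

We now allow all segments of length at most $k$.
Two lemmas reduce our task to deciding descent over six symbols.
Their proofs are in Appendices \ref{app:stretch} and \ref{app:encode}.

Call a word {\em plain} if it has length at least three and any three consecutive symbols are distinct.
Let $y^{(n)}$ be the word obtained by repeating each symbol of $y$ exactly $n$ times.
The first lemma builds on the observation in \cite{Jain,Chee} that a long run blocks duplications across it.

\begin{lemma}\label{lem:stretch}
Let $x$ and $y$ be plain, and let $n\ge k\ge1$.
Then $x$ and $y^{(n)}$ are ${\le}k$-confusable if and only if $x\der{\le k}y$.
\end{lemma}

\begin{lemma}\label{lem:encode}
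There is a morphism $h:\Sigma_6^*\to\Sigma_4^*$ with the following property.
If $x$ and $y$ are nonempty and have no two equal adjacent symbols, then $h(x)$ and $h(y)$ are plain, and
$h(x)\der{\le33k}h(y)$ if and only if $x\der{\le k}y$.
\end{lemma}

We take $\Sigma_6=\{a,b,c,\#,\langle,\rangle\}$, and name the four words of Example \ref{ex:roots} the {\em values}
\[ {\bf0}=abc,\qquad {\bf0}'=abcbc,\qquad {\bf1}=abcbabc,\qquad \star=abcbabcbc . \]
Let $t_j$ be the prefix of length $j$ of Thue's infinite square-free word over $\{a,b,c\}$.
A {\em cell} with index $j$ and value $v$ is the word $\#t_j\langle v\rangle t_j$.
Given $\mu\ge2$, a {\em row} consists of cells with indices $1,\ldots,\mu$ in this order, and a {\em table} is a concatenation of rows.
Let $\Lambda$ be the length of the row whose values are all ${\bf0}$.
Every row has length between $\Lambda$ and $2\Lambda$.

\begin{lemma}\label{lem:table}
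Suppose that duplicating $u$ turns a word $z$ into a table. Then $z$ is a table, and the step is of one of two kinds.
\begin{enumerate}[(i)]
\item One value is replaced by a descendant.
\item For some $\ell\le|u|/\Lambda$, a block of $\ell\mu$ cells is inserted.
Each inserted cell except the first equals the cell $\ell\mu$ places before it.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u$ has no $\#$, then $uu$ lies in one cell and contains no bracket.
Since $t_j$ is square-free, $uu$ lies in the value, and Example \ref{ex:roots} gives (i).

Otherwise write $u=s\,C_1\cdots C_{n-1}\,p$, where $s$ has no $\#$, the $C_i$ are cells, and $p$ is a nonempty prefix of a cell.
Then $ps$ is a cell, and the step inserts the $n$ cells $ps,C_1,\ldots,C_{n-1}$.
Suppose that $n=1$, and let $j$ be the index of $ps$.
Either $p$ contains $\#t_j\langle$ or $s$ contains $\rangle t_j$.
As $p$ begins the next cell and $s$ ends the previous one, two adjacent cells have index $j$, which is impossible.
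So $n\ge2$. The cell $C_1$ then recurs after $n$ places, and $\mu$ divides $n$.
\end{proof}

In a step of kind (ii), we call the first inserted cell the {\em junction}.
Junctions let a derivation guess values, and we use them to guess a graph colouring.

\begin{construction}\label{con:np}
Given the constant $c$ of Theorem \ref{thm:np}, fix $K\ge4$ with $\binom{K}{\lfloor K/2\rfloor}>2cK$.
For a graph $H$ with vertices $1,\ldots,n$ and nonempty edge set $E$, set
\[ r=2cK,\qquad Q=K^2|E|+1,\qquad L=2rQ+K+2,\qquad R=2KnL,\qquad \mu=R|E|,\qquad N=K\mu . \]
Divide each row into $R$ consecutive {\em sections}, each with one cell for every edge.
Let $O$ and $S$ be the rows with all values ${\bf0}$ and all values $\star$, respectively.
For a vertex $v$, define the row $Y_v$ as follows.
In every section, the cell of an edge has value ${\bf0}$ if $v$ is its smaller end, ${\bf1}$ if $v$ is its larger end, and $\star$ otherwise.
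Set $k=2K\Lambda$ and
\[ x=O^{K+1},\qquad
y=S^K\Big(\prod_{v=1}^{n}S^{K-1}Y_vS^{K-1}\Big)^{L}S^{K(N-1)+1}. \]
\end{construction}

\begin{proposition}\label{prop:yes}
If $H$ is $K$-colourable, then $x\der{\le k}y$.
\end{proposition}

\begin{proof}
For each colour $i$, let $Z_i$ be the row in which the cells of an edge have value ${\bf1}$ if its larger end has colour $i$, and value ${\bf0}$ otherwise.
If $v$ has colour $i$, then each value of $Z_i$ is an ancestor of the corresponding value of $Y_v$.

We first produce $Z_1\cdots Z_K$.
Take $N+1$ consecutive cells $C_0,\ldots,C_N$ such that $C_0$ and $C_N$ have value ${\bf0}$.
Duplicating $C_0\cdots C_{N-1}$ gives
\[ C_0\;\underline{C_1\cdots C_{N-1}\,C\,C_1}\;C_2\cdots C_N , \]
where the junction $C$ has value ${\bf0}$.
Alternatively, change the value of $C_N$ to $abcbc$, and duplicate the segment that starts at the value of $C_0$ and ends after $abcb$ in the value of $C_N$.
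The result has the same form, and now $C$ has value $abcb\,abc={\bf1}$.
In both cases the segment is as long as $K$ rows, so its length is at most $k$.

Apply this step first at the start of $x$, and then repeatedly to the underlined cells, $N$ times in all.
Before each application, the two end cells have value ${\bf0}$.
At the end, the $N$ junctions occupy rows $K+1,\ldots,2K$, and we can choose them to spell $Z_1\cdots Z_K$.
They are followed by $K(N-1)+1$ rows.

Next make $nL$ copies of $Z_1\cdots Z_K$, one for each factor $S^{K-1}Y_vS^{K-1}$ of $y$.
If $v$ has colour $i$, duplicate the first row of its copy $K-i$ times and the last row $i-1$ times.
This puts $Z_i$ in the middle of $2K-1$ rows.
Steps of kind (i) now give $y$.
\end{proof}

\begin{proposition}\label{prop:no}
If $x\der{\le ck}y$, then $H$ is $r$-colourable.
\end{proposition}

\begin{proof}
Fix a derivation.
By Lemma \ref{lem:table}, all its words are tables, and each step of kind (ii) adds between $1$ and $r$ rows.
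The number of rows of $y$ is at most $2KnL+KN=RQ$.
So among the $R$ section positions, there is one that receives at most $Q$ junctions.
We look only at this section of each row, and call it an {\em item}.

A step of kind (ii) inserts a block of at most $r$ items.
If its junction lies outside the chosen section, the block is a copy of the items just before it, and we call the step {\em ordinary}.
Otherwise we call it {\em special}.
A special step may appear to split an item.
In that case the left part of the item equals the end of the inserted block, so we may shift the insertion to the start of that item.
Thus each item of $y$ is created at a definite time, and afterwards its values only pass to descendants.

Call each of the $L$ repetitions of the product in $y$ a {\em list}.
At any time, an item belongs to the list in which it finally lies, if there is one.
A list is {\em spoiled} if it contains an item of $x$, or if, just after some special step, it contains an inserted item or one of the next $r$ items.
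At most $K+1+2rQ<L$ lists are spoiled.
Let $I$ be a list that is not.

At any time, let the {\em window} be the last $r$ existing items to the left of $I$, or all of them if there are fewer.
Let $\Omega$ be the contents of the window just before $I$ receives its first item.
We claim that from then on, every item in $I$ or in the window is a descendant of a member of $\Omega$.
There are four cases to check.
\begin{itemize}
\item Steps of kind (i), and insertions to the right of $I$, preserve the claim.
\item A special step inserts nothing into $I$ or the window, since $I$ is not spoiled.
\item An ordinary step that adds to $I$ copies at most $r$ items, all from $I$ or the window.
\item After an ordinary step to the left of $I$, an inserted item that is $j$th from the right end of the window is a copy of the item that was $j$th before the step.
No other item enters the window.
\end{itemize}

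Colour each vertex $v$ by a member of $\Omega$ from which the item of $Y_v$ in $I$ descends.
The two ends of an edge have values ${\bf0}$ and ${\bf1}$ in the cell of that edge.
These have no common ancestor, so the colouring is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:np}]
From $H$, compute $x$, $y$ and $k$ by Construction \ref{con:np}.
Output the words $h(x)$ and $h(y)^{(33ck)}$ and the bound $33k$.
This takes polynomial time.
Tables have no two equal adjacent symbols, so Lemmas \ref{lem:stretch} and \ref{lem:encode} apply.
If $H$ is $K$-colourable, the two words are ${\le}33k$-confusable by Proposition \ref{prop:yes}.
If they are ${\le}33ck$-confusable, then $H$ is $2cK$-colourable by Proposition \ref{prop:no}.
Proposition \ref{prop:colour} completes the proof.
\end{proof}

\section{Discussion}

Theorem \ref{thm:undec} does not prove the conjecture of \cite{Chee}, and our construction needs the excluded segments.
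If they are restored, any three vertices of different colours form a triangle.
The complex becomes simply connected, and all our pairs become confusable.
The theorem does show that a decidability proof for large $k$ would have to depend on the presence of $O(k)$ particular segments.
In particular, it could not rest only on the set of segments being finite, closed under factors, and complete below length $k$.

The alphabet in Theorem \ref{thm:undec} grows with $k$, and the theorem says nothing about $k<50$.
Theorem \ref{thm:np} needs no excluded segments and only four symbols, but lets $k$ grow with the input.
It implies that, unless ${\rm P}={\rm NP}$, no algorithm for DNA words runs in time polynomial in both $k$ and the word length.
We have not determined whether three symbols suffice.

\appendices

\section{Proof of Lemma \ref{lem:stretch}}\label{app:stretch}

If $x\der{\le k}y$, then $y^{(n)}$ is a common descendant. We prove the converse.

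A {\em turn} is a factor $ab^jc$ with $j\ge1$ and $a,b,c$ distinct.
Let $\tau(z)$ list the triples $(a,b,c)$ of the turns of $z$ from left to right.
A word with at least three distinct symbols contains a turn.
Consider a duplication from $pus$ to $puus$.

\begin{itemize}
\item If $u$ has at most two distinct symbols, then $\tau$ is unchanged and no turn becomes shorter.
\item Otherwise $\tau(u)$ is nonempty, and there are sequences $\alpha,\delta,\omega$ with
\begin{equation}\label{eq:turns}
\tau(pus)=\alpha\,\tau(u)\,\omega,\qquad \tau(puus)=\alpha\,\tau(u)\,\delta\,\tau(u)\,\omega .
\end{equation}
A turn in $\delta$ is centred on the last run of the first copy of $u$ or on the first run of the second, so $|\delta|\le2$.
Also $|\tau(u)|\le|u|-2$.
\end{itemize}

Every turn of $y^{(n)}$ is longer than $k$.
By induction, only the first case occurs in a derivation from $y^{(n)}$.
So every descendant $z$ of $y^{(n)}$ has $\tau(z)=\tau(y)$.

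Call a nonempty sequence of such triples {\em coherent} if each $(a,b,c)$ other than the last is followed by a triple $(b,c,d)$.
A coherent sequence equals $\tau(w)$ for a unique plain word $w$, and we say that it {\em spells} $w$.

Suppose that $\tau(puus)$ in \eqref{eq:turns} is coherent and spells $w'$.
Then $\tau(pus)$ is also coherent, and spells some $w$.
Put $\ell=|\tau(u)|+|\delta|\le|u|$.
The factor of $w'$ spelled by $\tau(u)\,\delta\,\tau(u)$ has period $\ell$ and length $\ell+|\tau(u)|+2\ge2\ell$.
Removing one period from it gives $w$.
So $w'$ is obtained from $w$ by a duplication of length $\ell$.

Now let $z$ be a common descendant of $x$ and $y^{(n)}$.
Then $\tau(z)$ spells $y$.
Going backwards along the derivation from $x$ to $z$, we find that $\tau(x)$ spells a ${\le}k$-ancestor of $y$.
Since $x$ is plain, that ancestor is $x$. \qed

\section{Proof of Lemma \ref{lem:encode}}\label{app:encode}

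Let $g$ be as in Proposition \ref{prop:brand}.
It is injective, because $g(a)=g(b)$ makes $g(ab)$ a square.
Let $w$ have no two equal adjacent symbols, so that its factors of length at most three are square-free.
Call the images of its symbols the {\em blocks} of $g(w)$.

A word $g(b)$ can occur in $g(w)$ only as a block.
Otherwise $g(b)=sp$, where $s$ is a nonempty suffix of a block $g(a)$ and $p$ is a nonempty prefix of the next block $g(c)$.
Then $g(ab)$ contains $ss$ and $g(bc)$ contains $pp$.
This forces $a=b=c$, a contradiction.

Consider a square in $g(w)$.
If neither half contained a whole block, the square would lie within three consecutive blocks, which is impossible.
By the previous paragraph, its period is therefore $22\ell$ for some $\ell$.
If it starts at a block boundary, it is the image of a square of period $\ell$ in $w$.
Otherwise it lies in the image of a factor $aVbVc$ with $|V|=\ell-1$,
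and $g(b)=ps$ for a prefix $p$ of $g(c)$ and a suffix $s$ of $g(a)$.
Then $g(abc)$ contains $spsp$, so $a=b$ or $b=c$.
Hence $aVbV$ or $VbVc$ is a square of period $\ell$.
In every case, removing one half of the square from $g(w)$ gives $g(w')$,
where $w'$ yields $w$ by one duplication of length $\ell$.
The word $w'$ again has no two equal adjacent symbols.

Define $h(w)$ by inserting a fourth symbol after every second symbol of $g(w)$.
This is a morphism whose blocks have length $33$.
Any three consecutive symbols of $h(w)$ consist of the fourth symbol and two adjacent symbols of $g(w)$.
As $g(w)$ has no square of period one, $h(w)$ is plain.

A square in $h(w)$ thus has period at least three.
Each half contains the fourth symbol, so the period is a multiple of three.
Erasing the fourth symbol leaves a square in $g(w)$.
So the period is $33\ell$, and removing one half gives $h(w')$ with $w'$ as above.
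By induction, every ${\le}33k$-ancestor of $h(y)$ is the image of a ${\le}k$-ancestor of $y$.
Since $h$ is injective, this proves one direction.
The other follows by applying $h$ to a derivation. \qed

\end{document}
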